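\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\set[1]{\left\{\,#1\,\right\}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\ska[1]{\left\langle#1\right\rangle}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
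\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sU}{\mathscr{U}}

\begin{document}
\title{A short proof of the relaxation theorem for the Boussinesq system,
with an application to the Rayleigh-Taylor instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gebhard and Kolumb\'an showed that every subsolution of the inviscid two-fluid
Boussinesq system is a weak limit of turbulently mixing solutions with
controlled energy. We give a short, self-contained proof of this theorem in
every dimension $n\geq 2$. One formula produces all the plane waves that are
needed. An explicit decomposition of a relaxed state into $4n$ exact states
replaces the computation of the $\Lambda$-convex hull. A direct iteration then
gives strong convergence, the energy estimate and mixing on every time slice.
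We also reprove their second main result, the selection of the linear
Rayleigh-Taylor profile by maximal initial energy dissipation. Here the
variational problem is solved by completing a square.
\end{abstract}

\section{Introduction}

Let two ideal incompressible fluids of nearly equal constant densities
$0<\rho_-<\rho_+$ fill a bounded domain $\Omega\subset\R^n$, $n\geq 2$. In the
Boussinesq approximation their motion under gravity obeys
\begin{align}\label{eq:bou}
\begin{split}
\partial_t v+\divv(v\otimes v)+\nabla p&=-\rho gAe_n,\\
\divv v&=0,\\
\partial_t\rho+\divv(\rho v)&=0
\end{split}
\end{align}
on $\sD:=\Omega\times(0,T)$, with $v$ tangent to $\partial\Omega$. The
normalized density $\rho\in\{\pm1\}$ records which fluid is present, $v$ is the
velocity and $p$ the pressure. Gravity has strength $g>0$ and direction $-e_n$,
and $A=(\rho_+-\rho_-)/(\rho_++\rho_-)$ is the Atwood number. The standard
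example of unstable data is the Rayleigh-Taylor configuration
\begin{equation}\label{eq:RT}
\rho_0(x)=\sign(x_n),\qquad v_0(x)=0,
\end{equation}
in which the heavy fluid rests on the light one.

\subsection{Convex integration for the Boussinesq system}

De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} constructed weak solutions of the
Euler equations by adding oscillations to a solution of a relaxed system,
called a subsolution. Sz\'ekelyhidi \cite{SzKH,SzIPM} used subsolutions to
describe mixing near unstable interfaces. The Rayleigh-Taylor problem for the
inhomogeneous Euler equations was treated in this way in \cite{GKSz}.

For \eqref{eq:bou} the relaxation is due to Gebhard and Kolumb\'an \cite{GK}.
Their main theorem, \cite[Theorem 2.5]{GK}, turns any subsolution into
infinitely many mixing solutions. Their second main result,
\cite[Theorem 2.9]{GK}, identifies the self-similar subsolution for
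\eqref{eq:RT} that initially dissipates the most energy. Later work has studied
a least action principle \cite{GHK} as well as the local energy inequality and
the associated selection problem \cite{GK2,KO}. General convex integration
frameworks have been developed in \cite{Ma,BMT}. They take suitable potentials
and information on the hull as hypotheses. To our knowledge, the proofs in
\cite{GK} have so far been the only ones of these two theorems.

\subsection{Outline of the argument}

We reprove both theorems. The proof of the first has three ingredients.

First, we cut off a plane wave of the relaxed linear system and apply the
spatial Laplacian. The errors in the equations are then Laplacians of compactly
supported functions, so they can be removed by subtracting gradients and a
symmetrized gradient. Gravity is just one of these errors.

Second, a relaxed state consists of two volume fractions, two mean velocities
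and a positive definite covariance matrix. Each mean velocity lies inside the
sphere on which the exact velocities of that fluid have to lie. Through each of
them we draw the $n$ chords parallel to the eigenvectors of the covariance. The
relaxed state turns out to be an average of the $4n$ endpoints.

Third, we add waves successively, each one almost orthogonal to the sum of the
earlier ones and to finitely many test functions, uniformly in time. This gives
strong convergence as well as the required properties of the limit.

\subsection{Comparison to \texorpdfstring{\cite{GK}}{the original proof}}

The plane waves in \cite{GK} combine the Euler potentials of \cite{DS1,DS2},
dimension-dependent potentials for waves without velocity, a third-order
potential for the density, and an approximation of stationary directions.
Lemma \ref{lem:waves} replaces all of these. The hull is computed in \cite{GK}
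through a convexity calculation, a description of the closure, an analysis of
extreme points and a Krein-Milman theorem for $\Lambda$-convex sets. Lemma
\ref{lem:chords} takes the place of this part. Finally, \cite{GK} concludes by
Baire category, adapting a perturbation lemma from \cite{CGSW} and quoting
mixing on time slices from \cite{CFM}. We use none of these results. Beyond
basic linear algebra and integration theory we need only the Riemann-Lebesgue
lemma and Vitali's covering theorem.

Several ideas below are borrowed. The overall scheme and the choice of a long
segment in Corollary \ref{cor:segment} come from \cite{DS1,DS2}. Iterating
instead of using Baire's theorem is also classical; see \cite[Section 5]{DS1}
for a version based on mollification. Applying a power of the Laplacian to a
cut-off wave, and treating a source term as a high-frequency error, goes back
at least to Luo, Xie and Xin \cite{LXX}; see also \cite{Hu}. That differences
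of exact states are wave directions is observed in \cite[Lemma 3.4]{GK}. The
mean velocities and the trace identity \eqref{eq:trace} occur in other notation
in \cite{GKSz,GK}. The control of weighted averages by an error function is
taken from \cite{CFM}. Inequality \eqref{eq:interpolation} is an interpolation
inequality of the kind used by Menon and Otto \cite{MO}, and for the
Rayleigh-Taylor problem by Kalinin, Menon and Wu \cite{KMW}. Our contribution
is the formula \eqref{eq:potential}, the decomposition in Lemma
\ref{lem:chords}, and the resulting short route to both theorems.

\subsection{Outline of the paper}

Section \ref{sec:statements} recalls the definitions and states the two
theorems. The first is proved in Section \ref{sec:ci} and the second in Section
\ref{sec:subsolutions}.

\section{Statement of results}\label{sec:statements}

The notions in this section are those of \cite{GK}. We leave the pressure out
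of the state vector, since it enters neither the weak formulation nor the
constraints. Let $\mathcal S_0^{n\times n}$ be the space of trace-free
symmetric matrices, write $X^\circ:=X-\frac1n(\tr X)\id$, and set
\[
Z:=\R\times\R^n\times\R^n\times\mathcal S_0^{n\times n},\qquad
\kappa(s,u):=\big(s,u,su,(u\otimes u)^\circ\big)\in Z
\]
for $s\in\{\pm1\}$, $u\in\R^n$. Fix a measurable $\rho_0:\Omega\to\{\pm1\}$ and
a weakly divergence-free $v_0\in L^2(\Omega;\R^n)$. For
$z=(\rho,v,m,\sigma):\sD\to Z$ consider the linear system
\begin{equation}\label{eq:linear}
\partial_tv+\divv\sigma+\nabla p=-\rho gAe_n,\qquad \divv v=0,\qquad
\partial_t\rho+\divv m=0.
\end{equation}
Its weak form, including the initial and boundary conditions, is
\begin{gather}\label{eq:weak}
\begin{gathered}
\int_\sD\big(v\cdot\partial_t\Phi+\sigma:\nabla\Phi-gA\rho\Phi_n\big)
+\int_\Omega v_0\cdot\Phi(\cdot,0)=0,\\
\int_\sD v\cdot\nabla\Psi=0,\qquad
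\int_\sD\big(\rho\,\partial_t\Psi+m\cdot\nabla\Psi\big)
+\int_\Omega\rho_0\Psi(\cdot,0)=0
\end{gathered}
\end{gather}
for all divergence-free $\Phi\in\cC_c^\infty(\Omega\times[0,T);\R^n)$ and all
$\Psi\in\cC_c^\infty(\overline\Omega\times[0,T))$.

\begin{definition}[Weak solutions]
A pair $(\rho,v)\in L^\infty(\sD)\times L^2(\sD;\R^n)$ is a weak solution of
\eqref{eq:bou} with data $(\rho_0,v_0)$ if $\rho\in\{\pm1\}$ a.e.\ and
$\kappa(\rho,v)$ satisfies \eqref{eq:weak}.
\end{definition}

Since $\divv\Phi=0$, using $v\otimes v$ in place of $(v\otimes v)^\circ$ gives
the same notion.

\subsection{The relaxation}

We write $y=(x,t)$ for points of $\sD$. Let $e(y)[r]=e_0(y)+re_1(y)$ with
$e_0,e_1\in L^\infty(\sD)$. The set of exact states at $y$ is
\[
K_y:=\set{\kappa(s,u):s\in\{\pm1\},\ \abs{u}^2=n\,e(y)[s]}.
\]
Equivalently, $z\in K_y$ means $\rho\in\{\pm1\}$, $m=\rho v$ and
$v\otimes v-\sigma=e(y)[\rho]\id$. The set $U_y$ of relaxed states consists of
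all $z\in Z$ with
\begin{equation}\label{eq:U}
\abs\rho<1,\qquad \frac{\abs{m\pm v}^2}{n(1\pm\rho)^2}<e(y)[\pm1],\qquad
\lambda_{\max}(M(z))<e(y)[\rho],
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue and
\[
M(z):=\frac{v\otimes v-\rho(m\otimes v+v\otimes m)+m\otimes m}{1-\rho^2}-\sigma.
\]

\begin{definition}[Subsolutions]
A map $z\in L^\infty(\sD;Z)$ satisfying \eqref{eq:weak} is a subsolution for
$e$, with the open set $\sU\subset\sD$ as mixing zone, if
\begin{enumerate}[(i)]
\item $z,e_0,e_1$ are continuous on $\sU$ and $z(y)\in U_y$ for every
$y\in\sU$,
\item $z(y)\in K_y$ for a.e.\ $y\in\sD\setminus\sU$.
\end{enumerate}
It is admissible if at almost every time
\[
\int_\Omega\Big(\frac n2e[\rho]+gAx_n\rho\Big)dx\leq
\int_\Omega\Big(\frac12\abs{v_0}^2+gAx_n\rho_0\Big)dx.
\]
\end{definition}

By the last identity in \eqref{eq:weak}, $t\mapsto\int_\Omega\rho\,\omega\,dx$
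has an absolutely continuous version for each $\omega\in\cC_c^\infty(\Omega)$.
Hence the density of a solution or subsolution has a representative in
$\cC^0([0,T];L^2_w(\Omega))$, where $w$ indicates the weak topology. We always
use this representative. It satisfies $\abs{\rho(\cdot,t)}\leq1$ for every $t$.
On each time slice of $\sU$ it agrees with the continuous version from (i),
because both are weakly continuous in time on cylinders contained in $\sU$.

An \emph{error function} is a map $\delta:[0,T]\to\R$ with $\delta(0)=0$ that
is positive on $(0,T]$ and bounded away from zero on compact subsets of
$(0,T)$.

\begin{theorem}[{\cite[Theorem 2.5]{GK}}]\label{thm:main}
Let $z=(\rho,v,m,\sigma)$ be a subsolution for $e$ with mixing zone
$\sU\neq\emptyset$, and assume $e_1\in\cC^0([0,T];L^2(\Omega))$. Put
$h:=\frac n2e_1+gAx_n$. For every error function $\delta$ there are infinitely
many weak solutions $(\rho_{sol},v_{sol})$ with data $(\rho_0,v_0)$ such that
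\begin{enumerate}[a)]
\item $(\rho_{sol},v_{sol})=(\rho,v)$ a.e.\ on $\sD\setminus\sU$;
\item the energy density satisfies, a.e.\ on $\sD$,
\[
\frac12\abs{v_{sol}}^2+gAx_n\rho_{sol}=\frac n2e[\rho_{sol}]+gAx_n\rho_{sol};
\]
\item the function
$D(t):=\int_\Omega h(x,t)\big(\rho(x,t)-\rho_{sol}(x,t)\big)\,dx$ satisfies
$D(0)=0$ and $\abs{D(t)}<\delta(t)$ for all $t\in(0,T]$;
\item whenever $t\in(0,T)$ and $B$ is an open ball with
$B\times\{t\}\subset\sU$,
\[
\int_B\big(1-\rho_{sol}(x,t)\big)\,dx\int_B\big(1+\rho_{sol}(x,t)\big)\,dx>0.
\]
\end{enumerate}
Some sequence $(\rho^l,v^l)$ of these solutions satisfies $\rho^l\to\rho$ in
$\cC^0([0,T];L^2_w(\Omega))$ and $v^l\rightharpoonup v$ in $L^2(\sD;\R^n)$.
\end{theorem}

By b), $D(t)$ is the difference between the total energies of the subsolution
and the solution at almost every time.

\begin{remark}[Conventions]
We have spelled out three points that are tacit in the statement in \cite{GK}.
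The mixing zone must be nonempty, since otherwise a) allows only one solution.
The inequality in c) cannot be strict at $t=0$. Finally, the local lower bound
on $\delta$, which holds for every continuous $\delta$, is used in the proof of
\cite[Lemma 3.13]{GK}. Remark \ref{rem:delta} shows that it cannot be omitted.
\end{remark}

\subsection{Subsolutions}

Now let $\Omega=(0,1)^{n-1}\times(-L,L)$ and take the data \eqref{eq:RT}, whose
energy is $E(0):=gAL^2$. Let $\cF$ be the set of odd $f\in\cC^1([-1,1])$ with
$f(1)=1$, $f'(1)>0$ and $\abs f<1$ on $(-1,1)$. Let $\cA$ be the set of
$a\in\cC^2([0,T))$ with $a(0)=0$ and $a>0$ on $(0,T)$. Only small times matter
here, so we decrease $T$ until $a\leq L$ and $\dot a$ is bounded.

For $(f,a,\varepsilon)\in\cF\times\cA\times[0,\frac2n]$ put $\eta:=x_n/a(t)$
and $F(\eta):=\int_{-1}^\eta sf'(s)\,ds$. Define $z$ on
$\sU_a:=\set{(x,t)\in\sD:\abs{x_n}<a(t)}$ by
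\begin{equation}\label{eq:selfsimilar}
\rho=f(\eta),\qquad v=0,\qquad m=\dot aF(\eta)e_n,\qquad
\sigma=\frac{(m\otimes m)^\circ}{1-\rho^2},
\end{equation}
and by $z=(\sign x_n,0,0,0)$ elsewhere. Take $e_1=-\varepsilon gAx_n$. In
Section \ref{sec:selfsimilar} we determine all $e_0$ for which $z$ is a
subsolution with mixing zone $\sU_a$. With $\tilde e$ denoting their infimum,
set
\[
E(t):=\int_\Omega\Big(\frac n2\tilde e+\Big(1-\frac{n\varepsilon}2\Big)
gAx_n\rho\Big)dx,\qquad J_k:=\lim_{t\to0^+}\frac{E(t)-E(0)}{t^k}.
\]
We call $(f,a,\varepsilon)$ admissible if one of these $e_0$ makes $z$
admissible on some initial time interval.

\begin{theorem}[{\cite[Theorem 2.9]{GK}}]\label{thm:selection}
Every admissible triple satisfies $\dot a(0)=0$ and $J_0=J_1=J_2=J_3=0$. For
every triple with $J_0=J_1=J_2=J_3=0$ the limit $J_4$ exists and
$J_4\geq-\frac1{81}g^3A^3$. Equality holds if and only if
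\[
f(\eta)=\eta,\qquad a(t)=\frac13gAt^2+o(t^2),\qquad\varepsilon=\frac2{3n},
\]
and these triples are admissible.
\end{theorem}

\section{Convex integration}\label{sec:ci}

We write $\ska{\cdot,\cdot}$ for the inner product of $L^2(\Omega;Z)$, and set
\[
\cT:=\cC^0([0,T];L^2(\Omega;Z)),\qquad
[w]_\psi:=\sup_{t\in[0,T]}\abs{\ska{w(t),\psi(t)}}\quad\text{for }\psi\in\cT.
\]
A scalar test function $\psi$ is identified with $(\psi,0,0,0)$, so that it
tests the density. The operators $\nabla$, $\divv$ and $\Delta$ act in $x$
only.

\subsection{Localized plane waves}

Let $\Lambda$ be the set of all real multiples of differences
$\kappa(s_1,v_1)-\kappa(s_2,v_2)$.

\begin{lemma}\label{lem:waves}
Let $\bar z\in\Lambda$ and $\chi\in\cC_c^\infty(\sD)$. There are a unit vector
$\xi\in\R^n$, a number $c\in\R$ and smooth solutions $w_N$ of
\eqref{eq:linear}, supported in $\supp\chi$, such that
\begin{equation}\label{eq:wave}
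w_N=\chi\cos\big(N(\xi\cdot x-ct)\big)\,\bar z+O(1/N)
\end{equation}
uniformly as $N\to\infty$. Moreover,
$\norm{w_N}_{L^2(\sD)}^2\to\frac12\abs{\bar z}^2\int_\sD\chi^2$, and
$[w_N]_\psi\to0$ for every $\psi\in\cT$.
\end{lemma}

\begin{proof}
By linearity we may assume
$\bar z=(\bar\rho,\bar v,\bar m,\bar\sigma)=\kappa(s_1,v_1)-\kappa(s_2,v_2)$.
Since $n\geq2$, there is a unit vector $\xi\perp v_1-v_2$. Put
$c:=v_1\cdot\xi=v_2\cdot\xi$ and $\bar p:=\frac1n(\abs{v_1}^2-\abs{v_2}^2)$.
Then $\bar\sigma+\bar p\id=v_1\otimes v_1-v_2\otimes v_2$, and so
\begin{equation}\label{eq:cone}
\bar v\cdot\xi=0,\qquad\bar m\cdot\xi=c\bar\rho,\qquad
(\bar\sigma+\bar p\id)\xi=c\bar v.
\end{equation}
For $\varphi\in\cC_c^\infty(\sD)$, inserting $\varphi\bar z$ with pressure
$\varphi\bar p$ into \eqref{eq:linear} leaves the errors
\begin{gather*}
G:=\bar v\,\partial_t\varphi+(\bar\sigma+\bar p\id)\nabla\varphi
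+gA\bar\rho\,\varphi\,e_n,\\
\alpha:=\bar v\cdot\nabla\varphi,\qquad
\beta:=\bar\rho\,\partial_t\varphi+\bar m\cdot\nabla\varphi.
\end{gather*}
Define
\begin{equation}\label{eq:potential}
w=(\rho,v,m,\sigma):=(\Delta\varphi)\,\bar z
-\Big(0,\ \nabla\alpha,\ \nabla\beta,\ \big(\nabla G+\nabla G^T\big)^\circ\Big).
\end{equation}
Then $\divv v=\Delta\alpha-\Delta\alpha=0$ and
$\partial_t\rho+\divv m=\Delta\beta-\Delta\beta=0$. Since
$\divv(\nabla G+\nabla G^T)^\circ=\Delta G+(1-\frac2n)\nabla\divv G$, the terms
$\Delta G$ cancel in the same way, leaving
\[
\partial_tv+\divv\sigma+gA\rho e_n
=-\nabla\Big(\bar p\,\Delta\varphi+\partial_t\alpha
+\big(1-\tfrac2n\big)\divv G\Big).
\]
Thus $w$ solves \eqref{eq:linear}.

Let $w_N$ correspond to $\varphi=-N^{-2}\chi\cos(N(\xi\cdot x-ct))$. Then
$\Delta\varphi=\chi\cos(N(\xi\cdot x-ct))+O(1/N)$. In $G,\alpha,\beta$ the
terms in which the cosine is differentiated cancel by \eqref{eq:cone}. Each of
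the three is therefore $N^{-2}\cos(N(\xi\cdot x-ct))$ times a smooth function
independent of $N$, and has gradient $O(1/N)$. This proves \eqref{eq:wave}.

The limit of the norms follows from \eqref{eq:wave}, because $\cos^2$ has mean
$\frac12$. Up to $O(1/N)$, the number $\abs{\ska{w_N(t),\psi(t)}}$ is at most
the modulus of the Fourier transform of $(\chi\,\bar z\cdot\psi)(\cdot,t)$ at
$N\xi$. As $t$ runs through $[0,T]$, these functions form a compact subset of
$L^1(\R^n)$. The Riemann-Lebesgue lemma holds uniformly on such a set, so
$[w_N]_\psi\to0$.
\end{proof}

\subsection{The convex hull and long segments}

Fix $y$ with $e(y)[\pm1]>0$, which is necessary for $U_y\neq\emptyset$, and
drop $y$ from the notation. Put $r_s:=\sqrt{n\,e[s]}$ for $s=\pm1$. To a state
$z$ with $\abs\rho<1$ we attach
\[
\theta_s:=\frac{1+s\rho}2,\qquad u_s:=\frac{v+sm}{1+s\rho},\qquad
R:=\sigma+e[\rho]\id-\sum_s\theta_s\,u_s\otimes u_s.
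\]
These quantities determine $z$, since $\rho=\sum s\theta_s$,
$v=\sum\theta_su_s$ and $m=\sum s\theta_su_s$. Expanding the products gives
$R=e[\rho]\id-M(z)$. Hence \eqref{eq:U} becomes
\begin{equation}\label{eq:U2}
z\in U\iff\theta_s>0\text{ and }\abs{u_s}<r_s\text{ for }s=\pm1,
\text{ and }R\text{ is positive definite}.
\end{equation}
As $e$ is affine, $n\,e[\rho]=\sum\theta_sr_s^2$, and therefore
\begin{equation}\label{eq:trace}
\tr R=\sum_s\theta_s\big(r_s^2-\abs{u_s}^2\big).
\end{equation}

It is convenient to write a convex combination of points of $K$ as an
expectation $z=\EE\,\kappa(S,V)$. Here the random pair $(S,V)$ takes finitely
many values, $S\in\{\pm1\}$ and $\abs V=r_S$. Then $v+sm=\EE[(1+sS)V]$ and
$\sigma+e[\rho]\id=\EE[V\otimes V]$. So if both signs of $S$ occur,
\begin{equation}\label{eq:moments}
\theta_s=\mathbb P(S=s),\quad u_s=\EE[V\mid S=s],\quad
R=\EE\big[(V-u_S)\otimes(V-u_S)\big].
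\end{equation}

\begin{lemma}\label{lem:chords}
Every $z\in U$ is a convex combination, with positive weights, of points
$z_1,\ldots,z_{4n}\in K$ with the following property: any convex combination of
points of $K$ that gives positive weight to each $z_j$ belongs to $U$.
\end{lemma}

\begin{proof}
Write $R=(\tr R)\sum_{i=1}^n\mu_i\,b_i\otimes b_i$ with an orthonormal basis
$(b_i)$, where $\mu_i>0$ and $\sum\mu_i=1$. For each $s$ and $i$, the condition
$\abs{u_s+\tau b_i}=r_s$ reads
\[
\tau^2+2\tau\,u_s\cdot b_i=r_s^2-\abs{u_s}^2.
\]
The right-hand side is positive, so there is one positive and one negative
root. Give them the positive probabilities for which $\EE\tau=0$. Taking the
expectation of the equation shows that $\EE\tau^2=r_s^2-\abs{u_s}^2$,
\emph{whatever the direction $b_i$}.

Now choose the pair $(s,i)$ with probability $\theta_s\mu_i$, then choose
$\tau$ as above, and set $(S,V):=(s,u_s+\tau b_i)$. Let $z_1,\ldots,z_{4n}$ be
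the values of $\kappa(S,V)$ at the $4n$ outcomes. We have
$\mathbb P(S=s)=\theta_s$ and $\EE[V\mid S=s]=u_s$, and by \eqref{eq:trace}
\[
\EE\big[(V-u_S)\otimes(V-u_S)\big]
=\sum_s\theta_s\big(r_s^2-\abs{u_s}^2\big)\sum_i\mu_i\,b_i\otimes b_i=R.
\]
Thus $\EE\,\kappa(S,V)=z$ by \eqref{eq:moments}.

Next let $z'=\EE\,\kappa(S',V')$ be a convex combination of points of $K$ that
gives positive weight to each $z_j$. We check \eqref{eq:U2} for $z'$ by means
of \eqref{eq:moments}. Clearly $\theta_s'>0$. The vector $u_s'$ is an average
of at least two distinct points of the sphere of radius $r_s$, so
$\abs{u_s'}<r_s$. The matrix $R'$ is positive semidefinite. If
$\xi\cdot R'\xi=0$, then $\xi\cdot V'$ is constant on $\{S'=1\}$. Comparing the
two ends of the chord through $u_1$ in direction $b_i$ gives $\xi\cdot b_i=0$
for every $i$. Hence $\xi=0$, and $R'$ is positive definite.
\end{proof}

Since $0\in U$, the lemma also shows that $\overline U$ is the convex hull of
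$K$.

\begin{corollary}\label{cor:segment}
For every $z\in U$ there is $\bar z\in\Lambda$ with
$[z-\bar z,z+\bar z]\subset U$ and $\abs{\bar z}>\frac1{8n}\dist(z,K)$.
\end{corollary}

\begin{proof}
Write $z=\sum\lambda_jz_j$ as in Lemma \ref{lem:chords}, with $\lambda_1$ the
largest weight. Let $\bar z$ be the longest of the vectors
$\frac12\lambda_j(z_j-z_1)$, $j\geq2$. Along $[z-\bar z,z+\bar z]$ only the
weights $\lambda_1$ and $\lambda_j$ change, each by at most $\frac12\lambda_j$.
They stay positive, so the segment lies in $U$. Since $\abs\rho<1$, we have
\[
0<\dist(z,K)\leq\abs{z-z_1}=\Big|\sum_{j\geq2}\lambda_j(z_j-z_1)\Big|
\leq2(4n-1)\abs{\bar z}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

From now on $e$, $\sU$ and the initial data are fixed, and all subsolutions
refer to them. The function $e[\pm1]$ is bounded on $\sU$. By Lemma
\ref{lem:chords}, all the sets $K_y$ and $U_y$ with $y\in\sU$ therefore lie in
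one bounded subset of $Z$.

For a subsolution $z$ and $y\in\sU$ let
\[
d_z(y):=\dist(z(y),K_y)=\min_{s=\pm1,\ \abs b=1}
\abs{z(y)-\kappa\big(s,\sqrt{n\,e(y)[s]}\,b\big)}.
\]
This function is positive and bounded. It is continuous, being the minimum of a
jointly continuous function over a fixed compact set.

\begin{lemma}[Perturbation lemma]\label{lem:perturbation}
For every subsolution $z$ there are smooth maps $w_N$, supported in one compact
subset of $\sU$, such that $[w_N]_\psi\to0$ for every $\psi\in\cT$ and such
that, for all large $N$, the map $z+w_N$ is a subsolution and
\[
\norm{d_z}_{L^2(\sU)}\leq16n\norm{w_N}_{L^2(\sU)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U} the set $\mathcal O:=\set{(y,z'):y\in\sU,\ z'\in U_y}$ is open.
Call a closed space-time ball $Q\subset\sU$ good if there is $\bar z\in\Lambda$
with
\[
[z(y)-\bar z,z(y)+\bar z]\subset U_y\quad\text{and}\quad
\abs{\bar z}>\frac{d_z(y)}{8n}\qquad\text{for all }y\in Q.
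\]
By Corollary \ref{cor:segment} and continuity, all sufficiently small balls
around any point of $\sU$ are good. Vitali's covering theorem gives countably
many disjoint good balls that cover almost all of $\sU$. We can thus choose
finitely many disjoint good balls $Q_i$, with directions $\bar z_i$, and smooth
cut-offs $0\leq\chi_i\leq1$ supported in $Q_i$, such that
$\sum_i\int\chi_i^2d_z^2\geq\frac12\int_\sU d_z^2$.

Let $w_N$ be the sum of the waves that Lemma \ref{lem:waves} provides for the
pairs $(\bar z_i,\chi_i)$. Then $[w_N]_\psi\to0$ for $\psi\in\cT$, and $z+w_N$
satisfies \eqref{eq:weak}. Each of the finitely many sets
\[
\set{(y,z(y)+\tau\bar z_i):y\in Q_i,\ \abs\tau\leq1}
\]
is a compact subset of $\mathcal O$. So by \eqref{eq:wave}, $z+w_N$ is a
subsolution for large $N$. Finally,
\[
\lim_{N\to\infty}\norm{w_N}_{L^2(\sU)}^2
=\frac12\sum_i\abs{\bar z_i}^2\int\chi_i^2
>\frac1{256n^2}\int_\sU d_z^2.\qedhere
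\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\psi_j)_{j\geq1}$ be dense in $L^2(\Omega;Z)$. Enumerate as
$(B_j,I_j)_{j\geq1}$ the pairs consisting of an open ball with rational center
and radius and a compact interval with rational endpoints such that
$\overline{B_j}\times I_j\subset\sU$. We regard $\psi_j$ and $\mathbf 1_{B_j}$
as time-independent elements of $\cT$. By the assumption on $e_1$, also
$h\in\cT$.

\textbf{Step 1: The iteration.}
Fix an integer $l\geq1$. We construct subsolutions $z_k=z+\zeta_k$, $k\geq l$,
with $\zeta_k\in\cC_c^\infty(\sU;Z)$, together with numbers $\varepsilon_k>0$.
Start with $\zeta_l:=0$ and $\varepsilon_{l-1}:=2^{1-l}$.

Suppose $z_k$ is given. Its density $\rho_k$ is continuous on $\sU$ with
$\abs{\rho_k}<1$ there. We can therefore choose
$0<\varepsilon_k\leq\frac12\varepsilon_{k-1}$ with
\begin{equation}\label{eq:margin}
\Big|\int_{B_j}\rho_k(x,t)\,dx\Big|+2\varepsilon_k<\abs{B_j}
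\qquad\text{for all }j\leq k,\ t\in I_j.
\end{equation}
Let $\cT_k\subset\cT$ be the finite set consisting of $\zeta_l,\ldots,\zeta_k$
and of $\psi_j,\mathbf 1_{B_j}$ for $j\leq k$. Lemma \ref{lem:perturbation},
applied to $z_k$ with $N$ large, gives a perturbation $W_k$ such that $z_k+W_k$
is a subsolution and
\begin{align}
\norm{d_{z_k}}_{L^2(\sU)}&\leq16n\norm{W_k}_{L^2(\sU)},\label{eq:gain}\\
[W_k]_\psi&\leq\varepsilon_k&&\text{for }\psi\in\cT_k,\label{eq:small}\\
\abs{\ska{W_k(t),h(t)}}&\leq2^{-k-1}\delta(t)&&\text{for }t\in[0,T].
\label{eq:energy}
\end{align}
For \eqref{eq:energy} we used that all $w_N$ vanish outside one compact
subinterval of $(0,T)$, on which $\inf\delta>0$. Set
$\zeta_{k+1}:=\zeta_k+W_k$.

\textbf{Step 2: Convergence.}
The sets $\cT_k$ increase, and $\sum_{i\geq k}\varepsilon_i\leq2\varepsilon_k$.
So \eqref{eq:small} gives $[\zeta_{k'}-\zeta_k]_\psi\leq2\varepsilon_k$ for
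$k'>k$ and $\psi\in\cT_k$. The $\zeta_k$ are uniformly bounded, independently
of $k$ and $l$, and the $\psi_j$ are dense. Hence $\zeta_k$ converges in
$\cC^0([0,T];L^2_w(\Omega;Z))$ to some $\zeta$, and
\begin{equation}\label{eq:tail}
[\zeta-\zeta_k]_\psi\leq2\varepsilon_k\qquad\text{for }\psi\in\cT_k.
\end{equation}
Taking $\psi=\zeta_k$, we find for every $t$ that
\[
\norm{\zeta(t)-\zeta_k(t)}_{L^2(\Omega)}^2
\leq\ska{\zeta(t)-\zeta_k(t),\zeta(t)}+2\varepsilon_k\to0.
\]
By dominated convergence, $\zeta_k\to\zeta$ strongly in $L^2(\sD;Z)$.

\textbf{Step 3: Properties of the limit.}
The map $z_{sol}:=z+\zeta$ satisfies \eqref{eq:weak} and equals $z$ a.e.\
outside $\sU$. By Step 2, $W_k\to0$ in $L^2$, so $d_{z_k}\to0$ in $L^2(\sU)$ by
\eqref{eq:gain}. The distance to the compact set $K_y$ is $1$-Lipschitz, and we
conclude that $z_{sol}(y)\in K_y$ a.e.\ on $\sU$, hence a.e.\ on $\sD$. This
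means that $z_{sol}=\kappa(\rho_{sol},v_{sol})$ with $\rho_{sol}\in\{\pm1\}$
and $\abs{v_{sol}}^2=n\,e[\rho_{sol}]$. So $(\rho_{sol},v_{sol})$ is a weak
solution satisfying a) and b).

Summing \eqref{eq:energy} gives $\abs{D(t)}\leq\frac12\delta(t)$ on $[0,T]$,
which implies c).

Given $B$ and $t$ as in d), choose $j$ with $B_j\subset B$ and $t\in I_j$, and
let $k\geq\max\{j,l\}$. By \eqref{eq:margin} and by \eqref{eq:tail} with
$\psi=\mathbf 1_{B_j}$, we have
$\big|\int_{B_j}\rho_{sol}(x,t)\,dx\big|<\abs{B_j}$. The nonnegative functions
$1\pm\rho_{sol}(\cdot,t)$ thus have positive integrals over $B_j$, and
therefore over $B$. This is d).

\textbf{Step 4: Infinitely many solutions.}
Write $\zeta^l$ and $(\rho^l,v^l)$ for the limit and the solution obtained from
the starting index $l$. Taking $k=l$ in \eqref{eq:tail} gives
$[\zeta^l]_{\psi_j}\leq2^{1-l}$ for $j\leq l$. Together with the uniform bound,
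this shows that $\zeta^l\to0$ in $\cC^0([0,T];L^2_w(\Omega;Z))$ as
$l\to\infty$. Both asserted convergences follow. No $\rho^l$ equals the limit
$\rho$, because $\abs\rho<1$ on $\sU\neq\emptyset$. The sequence therefore
contains infinitely many different solutions.
\end{proof}

\begin{remark}\label{rem:delta}
The following example, which is not used elsewhere, shows that positivity of
$\delta$ alone does not suffice. Choose pairs
$(t_j,\omega_j)\in(0,T)\times\cC_c^\infty(\Omega)$ that are dense in
$(0,T)\times L^2(\Omega)$, with distinct $t_j$. Choose $c_j>0$ with
$\sum c_j\norm{\omega_j}_{\cC^1}<\infty$. Given any subsolution with
$\sU\neq\emptyset$, redefine $e_1$ so that
$h=\sum c_j\abs{t-t_j}^{1/2}\omega_j$. Take $e_0$ to be a large constant on
$\sU$, and such that $e[\rho]$ is unchanged outside $\sU$. Then $z$ is still a
subsolution.

Let $\delta(t)=1/q$ if $t/T\in(0,1]$ is a reduced fraction with denominator
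$q$, and $\delta(t)=1$ if $t/T$ is irrational. Suppose that a solution
satisfies b) and c). Since $D$ is continuous, c) forces $D\equiv0$. On the
other hand,
\[
D(t)=\sum_jc_j\abs{t-t_j}^{1/2}\gamma_j(t),\qquad
\gamma_j(t):=\int_\Omega\omega_j\,(\rho-\rho_{sol})(x,t)\,dx,
\]
and $\norm{\gamma_j}_{W^{1,\infty}}\leq C\norm{\omega_j}_{\cC^1}$ by
\eqref{eq:weak} and b). Divide $D(t)-D(t_j)$ by $\abs{t-t_j}^{1/2}$ and let
$t\to t_j$. Dominated convergence in the sum gives $\gamma_j(t_j)=0$ for every
$j$. By density $\rho_{sol}=\rho$, which is impossible on $\sU$.
\end{remark}

\section{Subsolutions}\label{sec:subsolutions}

\subsection{Self-similar subsolutions}\label{sec:selfsimilar}

We first check the ansatz \eqref{eq:selfsimilar}, following \cite{GK}. As $f$
is odd, $F$ is even and $F(\pm1)=0$. Since $f'(\pm1)>0$, the quotients
\[
q_\pm:=\frac F{1\pm f}
\]
extend continuously to $[-1,1]$. In particular $F^2/(1-f^2)=q_+q_-$ is bounded,
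and so is $z$.

For $t>0$ the functions $\rho$ and $m$ are continuous and piecewise $\cC^1$. On
$\sU_a$ they satisfy $\partial_t\rho=-\frac{\dot a}a\eta f'(\eta)=-\divv m$.
The field $m$ is tangent to $\partial\Omega$, and $\rho(\cdot,t)\to\rho_0$ in
$L^1(\Omega)$ as $t\to0$. The matrix $\sigma$ is diagonal and depends only on
$(x_n,t)$, so the momentum equation holds with
$p=-\sigma_{nn}-gA\int_0^{x_n}\rho$. Thus $z$ satisfies \eqref{eq:weak}.

On $\sU_a$ we have $\abs{u_{\pm1}}^2=\dot a^2q_\pm(\eta)^2$. Moreover $M(z)$,
and hence $R$, is a multiple of the identity. By \eqref{eq:trace}, the
condition on $R$ in \eqref{eq:U2} then follows from the conditions on
$u_{\pm1}$. Outside $\sU_a$, the constraint $z\in K_y$ means $e[\rho]=0$. Set
\begin{equation}\label{eq:etilde}
\tilde e:=\begin{cases}
\max_\pm\big\{\frac1n\dot a^2q_\pm(\eta)^2\pm\varepsilon gAx_n\big\}
&\text{on }\sU_a,\\
\varepsilon gA\abs{x_n}&\text{on }\sD\setminus\sU_a.
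\end{cases}
\end{equation}
We have shown that a bounded $e_0$ makes $z$ a subsolution with mixing zone
$\sU_a$ exactly when it is continuous and larger than $\tilde e$ on $\sU_a$,
and equal to $\tilde e$ a.e.\ elsewhere. So \eqref{eq:etilde} is the infimum in
the definition of $E$.

\subsection{Admissibility and maximal initial dissipation}

Insert \eqref{eq:etilde} into $E$. Outside $\sU_a$ the integrand equals its
initial value $gA\abs{x_n}$, and inside it is even in $x_n$. The substitution
$x_n=a\eta$ therefore gives
\begin{equation}\label{eq:EH}
E(t)-E(0)=H\big(a(t)\dot a(t)^2,a(t)^2\big),
\end{equation}
where
\begin{gather*}
H(\alpha,\beta):=\int_0^1\max_\pm\big\{\alpha q_\pm^2
+n\varepsilon gA\beta\,\eta\,(\pm1-f)\big\}\,d\eta-2gA\beta I_2,\\
I_2:=\int_0^1\eta(1-f)\,d\eta>0.
\end{gather*}
The function $H$ is continuous and positively homogeneous of degree one. As in
\cite{GK}, we bound the maximum from below by the average with weights
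$\frac12(1\pm f)$. This yields
\begin{equation}\label{eq:Hlower}
H(\alpha,\beta)\geq\alpha I_1-2gA\beta I_2,\qquad
I_1:=\int_0^1\frac{F^2}{1-f^2}\,d\eta.
\end{equation}
Equality holds exactly when the two entries of the maximum agree on $(0,1)$.
The next lemma replaces the variational analysis of
\cite[Lemmas 4.3 and 4.4]{GK}.

\begin{lemma}\label{lem:profile}
Let $f\in\cF$ and $b:=\sqrt{6I_2}$. Then $I_1\geq\frac16b^3$. Equality holds if
and only if $f(\eta)=\eta$, and in that case $b=1$.
\end{lemma}

\begin{proof}
Since $1-f\geq0$, completing the square gives
\[
1-f^2-\frac{2\eta}b(1-f)=2\Big(1-\frac\eta b\Big)(1-f)-(1-f)^2
\leq\Big(1-\frac\eta b\Big)_+^2,
\]
with equality only where $1-f=(1-\eta/b)_+$. Integrating, we get
\begin{equation}\label{eq:interpolation}
\int_0^1(1-f^2)\,d\eta\leq\frac2bI_2+\frac b3=\frac{2b}3.
\end{equation}
Two integrations by parts show that
$-\int_0^1F=\int_0^1\eta^2f'=2I_2=\frac13b^2$. By the Cauchy-Schwarz inequality
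and \eqref{eq:interpolation}, $\frac19b^4\leq I_1\cdot\frac23b$, which is the
claimed bound.

Equality forces $1-f=(1-\eta/b)_+$ on $[0,1]$. The only zero of $1-f$ is
$\eta=1$, so $b=1$ and $f(\eta)=\eta$. Conversely, this profile has
$I_1=I_2=\frac16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
Every $a\in\cA$ has $\dot a(0)\geq0$. By \eqref{eq:EH}, homogeneity and
\eqref{eq:Hlower},
\[
J_0=0,\qquad J_1=H\big(\dot a(0)^3,0\big)\geq\dot a(0)^3I_1.
\]
Since $I_1>0$, the inequality $J_1\leq0$ forces $\dot a(0)=0$. This applies to
every admissible triple, because then $E(t)\leq E(0)$ for a.e.\ small $t$. It
also applies to every triple with $J_1=0$.

So let $\dot a(0)=0$ and put $c:=\ddot a(0)\geq0$. As $t\to0$ we have
$t^{-4}(a\dot a^2,a^2)\to(\frac12c^3,\frac14c^2)$. Hence $J_1=J_2=J_3=0$, and
\eqref{eq:Hlower} and Lemma \ref{lem:profile} give
\begin{align*}
J_4=H\Big(\frac{c^3}2,\frac{c^2}4\Big)
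&\geq\frac{c^3}2I_1-\frac{gAc^2}2I_2
\geq\frac{(bc)^3-gA(bc)^2}{12}\\
&=-\frac{g^3A^3}{81}+\frac1{12}\Big(bc-\frac{2gA}3\Big)^2\Big(bc+\frac{gA}3\Big)
\geq-\frac{g^3A^3}{81}.
\end{align*}
The last two inequalities are both equalities exactly when $f(\eta)=\eta$ and
$c=\frac23gA$. The latter means $a(t)=\frac13gAt^2+o(t^2)$. In that case
$q_\pm^2=\frac14(1\mp\eta)^2$, and the two entries of the maximum differ by
$\frac12c^2(n\varepsilon gA-c)\eta$. So the first inequality is an equality as
well exactly when $\varepsilon=\frac2{3n}$.

For these triples $E(t)-E(0)=-\frac1{81}g^3A^3t^4+o(t^4)$. The choice
$e_0=\tilde e+t^5\mathbf 1_{\sU_a}$ therefore makes $z$ an admissible
subsolution for small times.
\end{proof}

\end{document}
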